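\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}

\begin{document}

\title{Tile digit sets and product-forms in an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b\ge2$ and let $\D$ be a set of $b$ integers. Lai, Lau and Rao proved that for $b=p^\alpha q$, the self-similar set $T(b,\D)$ is a tile exactly when $\D$ is a modulo product-form of some order, and they asked if this holds in every base. We show that it holds precisely for $b=p^\alpha$, $p^\alpha q$ and $pqr$. We then classify the tile digit sets for $b=p^\alpha$, $p^\alpha q^\beta$, $p^\alpha qr$ and $pqrs$: they are the sets having an integer multiple that is a skew product-form with respect to $b$ itself. This list of bases is also exact. Both results come from a characterization valid for every $b$, in terms of the $p$-adic valuations of $\D-\D$. It also shows that every tile digit set is obtained from a product-form by translating subsets while keeping a fixed kernel polynomial.
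\end{abstract}

\maketitle

\section{\bf Introduction}

Let $b\ge 2$ be an integer and let $\D\subset\Z$ with $\#\D=b$. The compact set
$$
T(b,\D)=\Big\{\sum_{k=1}^\infty b^{-k}d_k:\ d_k\in\D\Big\}
$$
satisfies $bT=T+\D$. If it has positive measure, then it tiles ${\mathbb R}$ by translations \cite{LW1}, and $\D$ is called a {\it tile digit set}. We write $P_\D(x)=\sum_{d\in\D}x^d$ for the mask polynomial, $e(\xi)=e^{2\pi i\xi}$, $[n]=\{0,1,\dots,n-1\}$, and $v_p$ for the $p$-adic valuation. The letters $p,q,r,s$ denote distinct primes.

The problem is to describe the tile digit sets of a given base. The standard examples are the {\it product-forms} of Odlyzko \cite{O} and Lagarias and Wang \cite{LW2},
$$
b^{l_0}\E_0\oplus\cdots\oplus b^{l_h}\E_h,\qquad l_i\ge0,\quad \E_0\oplus\cdots\oplus\E_h\equiv\Z_b .
$$
Modifications of these sets give all tile digit sets for $b=p^\alpha$ \cite{LW2} and for $b=pq$ \cite{LR}. Lai, Lau and Rao \cite{LLR1,LLR2} introduced the {\it modulo product-forms} of higher order (Definition \ref{defmod}) and showed that they suffice for $b=p^\alpha q$. They asked whether these forms suffice in every base, and proposed $b=p^\alpha q^\beta$ as the next case.

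Later work allowed a factor to depend on the digits chosen before it \cite{ALau,ALai}. Li and Rao \cite{LiR} proved that $\D$ is a tile digit set if and only if some iterate $\D+b\D+\cdots+b^{m-1}\D$ has such a skew form with respect to $b^m$, and An and He \cite{AH} extended this to all dimensions. There $m$ depends on $\D$, and the description involves the factorizations of $\Z_{b^m}$. To our knowledge, a product-form classification of $\D$ itself has not gone beyond $b=p^\alpha q$.

Our first theorem holds in every base. By a {\it kernel polynomial} we mean a product $K$ of cyclotomic polynomials such that
\begin{equation}\label{K}
\text{for each integer $m\neq0$ there is $k\ge1$ with } K\big(e(m/b^k)\big)=0 .
\end{equation}
(The kernel polynomials of \cite{LLR1,LLR2} are the minimal ones.) A {\it $K$-shift} replaces a subset $S$ of a digit set by a translate $S+t$, disjoint from the other digits, where $t\in\Z$ and $K(x)\mid(x^t-1)P_S(x)$. This is modelled on the fiber shifts of integer tilings \cite{Sz,LL}.

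\begin{theorem}\label{main1}
Let $b\ge2$ and $\#\D=b$. The following are equivalent.

{\rm(i)} $\D$ is a tile digit set.

{\rm(ii)} For any distinct integers $k_1,\dots,k_h$ and any nonzero $\delta_1,\dots,\delta_h\in\D-\D$, there is a prime $p\mid b$ for which $\min_j v_p(b^{k_j}\delta_j)$ is attained only once.

{\rm(iii)} There are a product-form $\D_0$ and a kernel polynomial $K\mid P_{\D_0}$ such that $\D$ is obtained from $\D_0$ by finitely many $K$-shifts.
\end{theorem}

A refinement of (ii) lets us decide when the more explicit forms are enough. First we answer the question of Lai, Lau and Rao for each $b$. As in their work, the digit sets in this statement are {\it normalized}: $\min\D=0$ and $\gcd(\D)=1$.

\begin{theorem}\label{main2}
Every normalized tile digit set of $b$ is a modulo product-form of some order if and only if $b=p^\alpha$, $p^\alpha q$ or $pqr$.
\end{theorem}

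Thus the modulo product-forms already fail for $b=36$, and the case $p^\alpha q^\beta$ needs a wider class. For $d\in\D$ and $j\ge0$, let
$$
\E_j(d)=\big\{b^{-j}(d'-d)\bmod b:\ d'\in\D,\ d'\equiv d\ ({\rm mod}\ b^j)\big\}\subset\Z_b .
$$
This set is $\{0\}$ for large $j$. We call $\D$ a {\it skew product-form} if
\begin{equation}\label{skew}
\E_0(d_0)\oplus\E_1(d_1)\oplus\E_2(d_2)\oplus\cdots=\Z_b\qquad\text{for all } d_0,d_1,d_2,\ldots\in\D .
\end{equation}
In other words, $\D$ is built in stages. At stage $j$ each digit $d$ is replaced by a set $d+b^j\E$, where $\E$ may depend on $d$, and any choice of one $\E$ from each stage factorizes $\Z_b$. This is the tiling version of the multi-stage product-forms of An and Lai \cite{ALai}, who showed that for $b=p^\alpha q$ every tile digit set has an integer multiple of this form.

\begin{theorem}\label{main3}
Let $b=p^\alpha$, $p^\alpha q^\beta$, $p^\alpha qr$ or $pqrs$, and let $\#\D=b$. Then $\D$ is a tile digit set if and only if $u\D$ is a skew product-form for some integer $u\ge1$. For every other $b$ there is a tile digit set for which no such $u$ exists.
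\end{theorem}

The main outside ingredient is the stripe collapse argument by which Prajapati \cite{P} recently proved the Coven--Meyerowitz conjecture. We reproduce it in Lemma \ref{slide}. From it we derive a statement about the differences in a factorization with any number of factors, and we apply this to $\D\oplus b\D\oplus b^2\D\oplus\cdots$. The positive parts of Theorems \ref{main2} and \ref{main3} then become questions on the cycles of a finite weighted graph.

The paper is arranged as follows. Section 2 treats factorizations of cyclic groups, and Section 3 proves Theorem \ref{main1}. The graph is studied in Section 4. Theorems \ref{main2} and \ref{main3} are proved in Sections 5 and 6, and Section 7 has some closing remarks.

\section{\bf Factorizations of cyclic groups}

Let $\Phi_n$ be the $n$-th cyclotomic polynomial. A {\it level} is a pair $(p,a)$ consisting of a prime and an integer. If $a\ge0$ and $p^{a+1}\mid M$, we say that $\C\subset\Z_M$ {\it owns} $(p,a)$ when $\Phi_{p^{a+1}}\mid P_\C$. The {\it classes} of $\C$ modulo $p$ are its intersections with the residue classes modulo $p$. The first lemma is standard (cf. \cite{CM}).

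\begin{Lem}\label{own}
{\rm(i)} If $\C_1\oplus\cdots\oplus\C_h=\Z_M$, then each level $(p,a)$ with $a\geq 0$ and $p^{a+1}\mid M$ is owned by exactly one factor.

{\rm(ii)} If $p^2\mid n$, then $\Phi_n$ divides $P_\C$ if and only if it divides the mask polynomial of each class of $\C$ modulo $p$.
\end{Lem}

\begin{proof}
Each such level has an owner. As $\Phi_{p^{a+1}}(1)=p$, the factor $\C_k$ owns at most $v_p(\#\C_k)$ levels of the prime $p$, and these numbers add up to $v_p(M)$. This gives (i). Part (ii) follows from $\Phi_n(x)=\Phi_{n/p}(x^p)$.
\end{proof}

Let $G_p$ denote the Sylow $p$-subgroup of $\Z_M$. The next lemma and its proof are due to Prajapati \cite[Sections 3--5]{P}.

\begin{Lem}\label{slide}
Let $\A\oplus\B=\Z_M$, and suppose that $\A$ owns $(p,0)$. Then for each class $\B_j$ of $\B$ modulo $p$, the set $\A+\B_j$ is invariant under $G_p$.
\end{Lem}

\begin{proof}
Write $\Z_M=\Z_{p^n}\times\Z_R$ with $p\nmid R$, and let $\A_i,\B_j$ $(i,j\in[p])$ be the classes modulo $p$. By Lemma \ref{own}(ii), the Fourier transform of $\A_i\oplus\B_j$ vanishes at every character of order divisible by $p^2$. Hence
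$$
\A_i\oplus\B_j=(i+j+p\Z_{p^n})\times W_{ij}\quad\text{for some } W_{ij}\subset\Z_R .
$$
We work in the group ring $\Z[\Z_R]$ and identify a set with its indicator. Let $A_i,B_j$ be the projections of $\A_i,\B_j$ to $\Z_R$, counted with multiplicity. Then $A_iB_j=p^{n-1}W_{ij}$.

Let $\psi$ be a character of $\Z_R$. The characters $\theta\psi$ with $\theta$ of order $p$ are Galois conjugate, so one of $\A,\B$ has transform zero at all of them. Thus $\psi(A_i)$ is independent of $i$, or $\psi(B_j)$ is independent of $j$. It follows that
\begin{equation}\label{rect}
(A_i-A_k)(B_j-B_l)=0,\qquad\text{that is,}\qquad W_{ij}+W_{kl}=W_{il}+W_{kj}.
\end{equation}
For fixed $z\in\Z_R$, the $0$--$1$ matrix $(W_{ij}(z))$ is therefore a function of $i$ plus a function of $j$, and one of these functions must be constant. The matrix has exactly $p$ ones because $\A\oplus\B=\Z_M$. So it consists of one full row or one full column. Consequently $W_{ij}=U_i+V_j$, where the $2p$ sets $U_i,V_j$ partition $\Z_R$. Let $U=\sum U_i$ and $V=\sum V_j$.

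Multiplying the first identity of \eqref{rect} by $A_0B_0$ gives $(U_i-U_k)(V_j-V_l)=0$. Summing over $k,l$ gives $(pU_i-U)(pV_j-V)=0$, so $UV\equiv0\pmod p$. With $J=U+V=\Z_R$, we get $U^2\equiv(\#U)J$, and hence $U^p\equiv(\#U)^{p-1}J \pmod p$. On the other hand, $U^p$ is congruent to the indicator of $\{pz:z\in U\}$. So $U$ is empty or all of $\Z_R$.

In the latter case $W_{0j}=U_0$ for all $j$. Since $\#\A_0=\#\A/p>0$, all the $\B_j$ then have the same size, and $\B$ also owns $(p,0)$, which is impossible. Hence $W_{ij}=V_j$ and $\A+\B_j=\Z_{p^n}\times V_j$.
\end{proof}

Suppose that a factor $\C_l$ of a factorization does not own $(p,0)$. Apply the lemma with $\A$ the sum of the other factors. It shows that we may translate each class of $\C_l$ modulo $p$ by its own element of $G_p$. The translated classes remain disjoint, and we again have a factorization. We call this a {\it $p$-slide}.

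For two factors, the next theorem contains the divisor exclusion theorem of Sands \cite{S}. The descent in the first half of its proof is the one used in \cite{CM,P}.

\begin{theorem}\label{fact}
Let $\C_1\oplus\cdots\oplus\C_h=\Z_M$, and let $\delta_k\in\C_k-\C_k$, $1\le k\le h$, be not all zero. Then there are an index $k$ and a level $(p,a)$ owned by $\C_k$ such that
$$
p^a\mid\delta_k,\qquad p^{a+1}\nmid\delta_k,\qquad p^{a+1}\mid\delta_l\quad\text{for all } l\ne k .
$$
\end{theorem}

\begin{proof}
Take a counterexample with $M$ least, and write $\delta_k=c_k-c_k'$ with $c_k,c_k'\in\C_k$. We claim that for each prime $p\mid M$ there is an index $l$ such that $\C_l$ does not own $(p,0)$ and $p\nmid\delta_l$.

Suppose not, and let $\C_k$ own $(p,0)$. Then $p\mid\delta_l$ for $l\neq k$. Also $p\mid\delta_k$, since we have a counterexample. Translate $\C_k$ so that $p\mid c_k$, and move the other factors into $p\Z_M$ by $p$-slides. No $\delta_l$ changes. Now replace $\C_k$ by $\C_k\cap p\Z_M$ and divide everything by $p$. We obtain a factorization of $\Z_{M/p}$ with differences $\delta_l/p$.

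By Lemma \ref{own}(ii), the former owner of $(p,a)$, $a\ge1$, now owns $(p,a-1)$. For $q\ne p$, a $p$-slide does not change residues modulo powers of $q$, and division by $p$ permutes the primitive $q^{a+1}$-th roots of unity. So each factor other than the $k$-th owns the same levels of $q$ as before. By Lemma \ref{own}(i), so does the $k$-th. We thus have a smaller counterexample, and the claim follows.

Now fix $p\mid M$ and take $l$ as in the claim. The elements $c_l,c_l'$ lie in different classes modulo $p$. By sliding the class of $c_l$, we can make the $G_p$-component of $\sum_k(c_k-c_k')$ zero. For $q\neq p$, this affects neither the $G_q$-components of the elements nor the owner of $(q,0)$. So we can do it for all primes in turn. We end with a factorization in which $\sum c_k=\sum c_k'$, although $c_k\neq c_k'$ for some $k$. This is a contradiction.
\end{proof}

\section{\bf Tile digit sets for an arbitrary $b$}

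Write $b=\prod_p p^{\alpha_p}$. For $p\mid b$, let
$$
E_p=\{a\ge0:\ \Phi_{p^{a+1}}\mid P_\D\}.
$$
By a {\it family} we mean numbers $b^{k_1}\delta_1,\dots,b^{k_h}\delta_h$, where $h\ge1$, the $k_j$ are distinct integers and $0\ne\delta_j\in\D-\D$. We need the following known facts.

\begin{theorem}\label{known}
Let $\#\D=b$. Each of {\rm(a)} and {\rm(b)} is equivalent to $\D$ being a tile digit set:

{\rm(a)} no family has sum zero, i.e., all sums $\D+b\D+\cdots+b^k\D$ are direct {\rm\cite{LW1}};

{\rm(b)} \eqref{K} holds with $P_\D$ in place of $K$ {\rm\cite{K,LW2}}.

\noindent If $\D$ is a tile digit set, then

{\rm(c)} $\D$ tiles $\Z$ {\rm\cite{LLR2}}, and hence is a factor of some $\Z_M$ {\rm\cite{N}};

{\rm(d)} $E_p$ is a complete residue set modulo $\alpha_p$ for each $p\mid b$ {\rm\cite{LLR1}}.
\end{theorem}

From now on we consider only levels $(p,a)$ with $p\mid b$. Such a level is {\it free} if $a\in E_p$, and $\F$ is the set of free levels. The {\it leading levels} of a number $\delta\neq0$ are the levels $(p,v_p(\delta))$, $p\mid b$.

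\begin{Prop}\label{witness}
Let $\D$ be a tile digit set. Then every family has a {\rm witness}, that is, an index $j$ and a prime $p\mid b$ with
$$
(p,v_p(\delta_j))\in\F\qquad\text{and}\qquad v_p(b^{k_j}\delta_j)<v_p(b^{k_i}\delta_i)\quad\text{for all } i\ne j .
$$
\end{Prop}

\begin{proof}
We may assume that $0\le k_j<N$ for all $j$. The set $\D\oplus\cdots\oplus b^{N-1}\D$ is a tile digit set of $b^N$. By Theorem \ref{known}(c), there is a factorization
$$
\D\oplus b\D\oplus\cdots\oplus b^{N-1}\D\oplus{\mathcal L}\equiv\Z_M .
$$
Apply Theorem \ref{fact} with the difference $b^{k_j}\delta_j$ in the factor $b^{k_j}\D$, and with zero in the remaining factors. We get $j$ and $(p,a)$ such that $b^{k_j}\delta_j$ has valuation $a$, the other members have larger valuation, and $\Phi_{p^{a+1}}(x)\mid P_\D(x^{b^{k_j}})$. Putting $x=1$ shows that $p\mid b$. The divisibility then says that $v_p(\delta_j)=a-k_j\alpha_p$ belongs to $E_p$.
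\end{proof}

For a level $f=(p,a)$ with $a\ge0$, let $x_f(d)\in[p]$ be the digit of $p^a$ in the $p$-adic expansion of $d$. If $f$ is a leading level of $d-d'$, then $x_f(d)\ne x_f(d')$.

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{witness} gives (i) $\Rightarrow$ (ii), and Theorem \ref{known}(a) gives (ii) $\Rightarrow$ (i). A $K$-shift changes the mask polynomial by a multiple of $K$, so (iii) $\Rightarrow$ (i) by Theorem \ref{known}(b).

It remains to prove (i) $\Rightarrow$ (iii). Choose $N$ so that $a<N\alpha_p$ whenever $(p,a)$ is free or is a leading level of a nonzero element of $\D-\D$. Choose integers $\epsilon_p$ with $\epsilon_p\equiv1 \pmod{p^{N\alpha_p}}$ and $\epsilon_p\equiv0 \pmod{(b/p^{\alpha_p})^N}$. Call a map $\phi:\D\to\Z$ {\it admissible} if
$$
\phi(d)\equiv\sum_{p\mid b}\ \sum_{0\le a<N\alpha_p}\psi_{p,a}\big(x_{(p,a)}(d)\big)\,\epsilon_p\,p^a\pmod{b^N},
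$$
where the $\psi_{p,a}$ are maps of $[p]$ to itself, equal to the identity at the free levels. For such a map, $v_p(\phi(d)-\phi(d'))\ge v_p(d-d')$, with equality when $v_p(d-d')\in E_p$. So the strict inequalities given by a witness survive when we apply admissible maps to the members of a family, even different maps to different members. Hence admissible maps are injective, and
\begin{equation}\label{mixed}
\phi_0(\D)+b\phi_1(\D)+\cdots+b^k\phi_k(\D)\ \text{ is direct for all admissible }\phi_0,\dots,\phi_k .
\end{equation}

The identity map is admissible. Starting from it, change the values of the $\psi_{p,a}$ at the non-free levels to $0$, one value at a time. Then move single elements by multiples of $b^N$. Each step translates one subset by one integer, and we can arrive at
$$
\D_0=\bigoplus_{(p,a)\in\F}\epsilon_p\,p^a[p].
$$
For $(p,a)\in\F$, write $a=l\alpha_p+a'$ with $a'\in[\alpha_p]$. Then $\epsilon_pp^a=b^lg$, where $g$ is a multiple of $b/p^{\alpha_p}$ and $v_p(g)=a'$. By Theorem \ref{known}(d), the sets $g[p]$ factorize $\Z_b$. So $\D_0$ is a product-form. Reading the steps backwards, we get a sequence $\D_0,\D_1,\dots,\D_L=\D$ of admissible images of $\D$.

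Let $K$ be the product of the cyclotomic polynomials that divide all the $P_{\D_i}$. Each step is a $K$-shift, so we only have to check \eqref{K}. Suppose that it fails for $m$. Choose $n\geq 1$ so that no $P_{\D_i}$ vanishes at $e(m/b^k)$ for any $k>n$. For $1\le k\le n$, choose $i_k$ with $P_{\D_{i_k}}(e(m/b^k))\ne0$. By \eqref{mixed}, $\G=\bigoplus_{k=1}^nb^{n-k}\D_{i_k}$ is a tile digit set of $b^n$. But
$$
P_\G\big(e(m/b^{nj})\big)=\prod_{k=1}^nP_{\D_{i_k}}\big(e(m/b^{n(j-1)+k})\big)\neq0\qquad\text{for all } j\ge1,
$$
contrary to Theorem \ref{known}(b).
\end{proof}

\section{\bf The graph of the free levels}

In this section $\D$ is a tile digit set. Let $\sigma(p,a)=(p,a+\alpha_p)$. By Theorem \ref{known}(d), each level is uniquely of the form $\sigma^kf$ with $k\in\Z$ and $f\in\F$.

By Proposition \ref{witness} with $h=1$, every nonzero element of $\D-\D$ has a free leading level. So the map $d\mapsto(x_f(d))_{f\in\F}$ is injective. By counting, it is a bijection from $\D$ onto $\prod_{(p,a)\in\F}[p]$. We call the $x_f(d)$, $f\in\F$, the {\it coordinates} of $d$.

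Let $\Delta_f$ be the set of differences $d-d'$ of digits whose coordinates differ exactly at $f$. Then $f$ is the only free leading level of each $\delta\in\Delta_f$. We regard $\F$ as a complete directed graph, and give the arc from $f$ to $f'=(p',a')\neq f$ the weight
$$
\omega(f,f')=\min_{\delta\in\Delta_f}\Big\lceil\frac{v_{p'}(\delta)-a'}{\alpha_{p'}}\Big\rceil .
$$
A {\it cycle} consists of $\ell\ge2$ distinct vertices $f_j=(p_j,a_j)$, indexed modulo $\ell$. We write $\omega_j=\omega(f_j,f_{j+1})$, and call $W=\sum\omega_j$ its weight.

\begin{Lem}\label{weights}
{\rm(i)} For a cycle, there are no distinct integers $k_1,\dots,k_\ell$ with $k_{j+1}-k_j\ge\omega_j$ for all $j$ modulo $\ell$.

{\rm(ii)} If $\omega(f,f')+\omega(f',f)\le0$, then both terms are zero.

{\rm(iii)} If $f'=(p',a')$ and $\alpha_{p'}=1$, then $\omega(f,f')\neq0$.

{\rm(iv)} If $f'\neq f''$ have the same prime, then $\omega(f',f'')+\omega(f'',f')=1$, and $\omega(f,f'')\le\omega(f,f')+\omega(f',f'')$ for every other $f$.
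\end{Lem}

\begin{proof}
(i) Suppose that such integers exist, and let $\delta_j\in\Delta_{f_j}$ attain $\omega_j$. Then for all $j$,
$$
v_{p_{j+1}}(b^{k_j}\delta_j)\le a_{j+1}+k_{j+1}\alpha_{p_{j+1}}=v_{p_{j+1}}(b^{k_{j+1}}\delta_{j+1}).
$$
Since $f_{j+1}$ is the only free leading level of $\delta_{j+1}$, this family has no witness.

(ii) By (i), the nonempty interval $[\omega(f,f'),-\omega(f',f)]$ contains no nonzero integer.

(iii) This holds because $f'$ is not a leading level of any $\delta\in\Delta_f$.

(iv) If $f'=(p,a')$ and $f''=(p,a'')$, then $\omega(f',f'')=\lceil(a'-a'')/\alpha_p\rceil$, and the quotient is not an integer. This gives the identity. The inequality follows from $\lceil x+y\rceil\le\lceil x\rceil+\lceil y\rceil$.
\end{proof}

\begin{Prop}\label{cycles}
{\rm(a)} If $b=p^\alpha$, $p^\alpha q$ or $pqr$, then every cycle has weight $W>0$.

{\rm(b)} If $b=p^\alpha$, $p^\alpha q^\beta$, $p^\alpha qr$ or $pqrs$, then every cycle has weight $W\ge0$.
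\end{Prop}

\begin{proof}
In either case, take a shortest cycle violating the conclusion. Consecutive vertices have different primes. Indeed, by Lemma \ref{weights}(iv), we would otherwise have $W=1$ if $\ell=2$, and we could omit the first of the two vertices if $\ell\ge3$.

By {\it raising at $j$} we mean replacing $\omega_j$ with $\omega_j-W$, so that the $\ell$ numbers have sum zero. Their partial sums cannot be distinct, by Lemma \ref{weights}(i). So after any raising, some proper block of cyclically consecutive numbers has sum zero, and so does the complementary block.

\medskip
\noindent{\bf Case 1}: $\ell=2$. By Lemma \ref{weights}(ii), $\omega_1=\omega_2=0$, so we are in (a). Then one of the two primes has exponent $1$, contrary to Lemma \ref{weights}(iii).

\medskip
\noindent{\bf Case 2}: $\ell=3$. The three primes are distinct. By Lemma \ref{weights}(iii), no $\omega_j$ is zero in (a), and at most one is zero in (b). Raise at the zero weight if there is one, and otherwise at some $j$ with $\omega_j\ne W$. We get three nonzero numbers, a contradiction.

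\medskip
\noindent{\bf Case 3}: $\ell\ge4$ and $b\neq pqrs$. This can occur only in (b). We claim that $p_j=p_{j+2}$ implies $\omega_j=0$. Take $j=1$. By Lemma \ref{weights}(iv), the weights of the cycles $(f_1,f_2)$ and $(f_3,\dots,f_\ell)$ add up to at most
$$
W+\omega(f_3,f_1)+\omega(f_1,f_3)=W+1\le0 .
$$
Neither is negative, by minimality. So both are zero, and $\omega_1=0$ by Lemma \ref{weights}(ii).

If $b=p^\alpha q^\beta$, the primes alternate, and the claim gives $W=0$, a contradiction. If $b=p^\alpha qr$, the primes are $p,q,p,r$ in cyclic order, and the claim contradicts Lemma \ref{weights}(iii).

\medskip
\noindent{\bf Case 4}: $\ell=4$ and $b=pqrs$. Here $W<0$ and no $\omega_j$ is zero. Raising at $j$ shows that, for each $j$,
$$
\omega_{j+1}+\omega_{j+2}=0,\quad\text{or}\quad\omega_{j+2}+\omega_{j+3}=0,\quad\text{or}\quad\omega_j=W .
$$
Not all $\omega_j$ equal $W$, so we may assume that $\omega_1+\omega_2=0$. Then $\omega_3+\omega_4\ne0$. Taking $j=1$ gives $\omega_2+\omega_3=0$ or $\omega_1=W$. Taking $j=2$ gives $\omega_4+\omega_1=0$ or $\omega_2=W$. The two first alternatives together force $W=0$, and so do the two second ones. The other combinations give, after a rotation,
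$$
(\omega_1,\omega_2,\omega_3,\omega_4)=(c,-c,c,-2c),\qquad c=-W>0 .
$$

Choose $\delta_j\in\Delta_{f_j}$ with $v_{p_{j+1}}(\delta_j)=a_{j+1}+\omega_j$. In view of $\delta_2$ and $\delta_4$, the set $\D$ does not lie in a single class modulo $p_3^{a_3-c+1}$, nor in a single class modulo $p_1^{a_1-2c+1}$. Given two partitions of a set, each with at least two parts, some pair of elements is separated by both. So there is $\delta\in\D-\D$ with
$$
v_{p_3}(\delta)\le a_3-c,\qquad v_{p_1}(\delta)\le a_1-2c .
$$
Consider the family $\delta_1,\ b^c\delta_3,\ b^{2c}\delta$. By these two inequalities, neither of the first two members gives a witness. The third could do so only at $p_2$ or $p_4$, with valuation $a_2+2c$ or $a_4+2c$ respectively. But $v_{p_2}(\delta_1)=a_2+c$ and $v_{p_4}(b^c\delta_3)=a_4+2c$. So there is no witness, a contradiction.
\end{proof}

A {\it potential} is a real function $\tau$ on the levels such that $\tau\circ\sigma=\tau+1$ and
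$$
\tau(f)\le\tau(f')+\omega(f,f')\qquad\text{for all distinct } f,f'\in\F .
$$

\begin{Lem}\label{potential}
If no cycle has negative weight, there is an integer-valued potential. If all cycles have positive weight, there is an injective potential. Every potential $\tau(p,a)$ is nondecreasing in $a$, and for distinct $d,d'\in\D$,
\begin{equation}\label{minmin}
\min_{p\mid b}\tau\big(p,v_p(d-d')\big)=\min\{\tau(f):\ f\in\F,\ x_f(d)\ne x_f(d')\}.
\end{equation}
\end{Lem}

\begin{proof}
For the first assertion, let $\tau(f)$ be the least weight of a walk starting at $f\in\F$, the empty walk included, and extend $\tau$ by means of $\sigma$. For the second, do the same with the weights $\omega-1/\#\F$. The required inequalities are then strict, so we can perturb the values on $\F$ to be distinct modulo $1$.

Let $f\neq f'$ be free. If $\sigma^kf'$ is a higher level of the same prime as $f$, or is a leading level of some $\delta\in\Delta_f$, then $k\ge\omega(f,f')$, and so $\tau(\sigma^kf')\ge\tau(f)$. Hence $\tau$ is nondecreasing in $a$, and $\tau\ge\tau(f)$ at all leading levels of $\delta\in\Delta_f$.

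Changing one coordinate at a time, we can write $d-d'=\sum\delta_f$ with $\delta_f\in\Delta_f$, the sum being over the coordinates at which $d$ and $d'$ differ. Since $v_p(d-d')\ge\min_fv_p(\delta_f)$, we get ``$\ge$'' in \eqref{minmin}. Conversely, if the digits differ at $(p,a)$, then $v_p(d-d')\le a$. This gives ``$\le$''.
\end{proof}

\section{\bf Modulo product-forms}

We restate the definition of \cite{LLR1,LLR2} in recursive form. A congruence between two sets means that one is obtained from the other by moving each element by a multiple of the modulus.

\begin{Def}\label{defmod}
A complete residue set modulo $b$ is a modulo product-form of order $0$, with kernel $(x^b-1)/(x-1)$. Let $\G=\G_0\oplus\cdots\oplus\G_h$ be any decomposition of a modulo product-form of order $k$ with kernel $K_\G$, and let $0=l_0\le l_1\le\cdots\le l_h$. Let $\Psi_i$ be the product of the cyclotomic polynomials dividing both $K_\G$ and $P_{\G_i}$, and put
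$$
K^{(i)}(x)=\prod_{j\le i}\Psi_j(x^{b^{l_j}}),\qquad n_i={\rm l.c.m.}\{n:\ \Phi_n\mid K^{(i)}\}.
$$
If $\D^{(-1)}=\{0\}$ and $\D^{(i)}\equiv\D^{(i-1)}\oplus b^{l_i}\G_i \pmod{n_i}$ for $0\le i\le h$, then $\D^{(h)}$ is a modulo product-form of order $k+1$, with kernel $K^{(h)}$.
\end{Def}

By induction, the kernel satisfies \eqref{K}, and each of its zeros is a zero of the mask polynomial. We begin with the positive half of Theorem \ref{main2}. The new case is $b=pqr$, but the same proof covers the cases known from \cite{LLR2}.

\begin{theorem}\label{modyes}
Let $b=p^\alpha$, $p^\alpha q$ or $pqr$. Then every normalized tile digit set $\D$ is a modulo product-form of some order.
\end{theorem}

\begin{proof}
We use induction on $\sum_{(p,a)\in\F}a$. By Proposition \ref{cycles}(a) and Lemma \ref{potential}, there is an injective potential $\tau$. List the free levels $f_j=(p_j,a_j)$, $1\le j\le n$, in increasing order of $\tau$, and set
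$$
N_j=\prod_{p\mid b}p^{\,\#\{a\ge0:\ \tau(p,a)<\tau(f_j)\}} .
$$
Then $v_{p_j}(N_j)=a_j$ and $p_jN_j\mid N_{j+1}$. By \eqref{minmin}, the leading level of a nonzero $\delta\in\D-\D$ at which $\tau$ is least is free. Equivalently,
\begin{equation}\label{tree}
N_j\mid\delta\quad\text{and}\quad v_{p_j}(\delta)=a_j\qquad\text{for some } j .
\end{equation}

If $a_j<\alpha_{p_j}$ for all $j$, then \eqref{tree} shows that $\D$ is a complete residue set modulo $b$, and we are done. Otherwise, let $t$ be the last index with $a_t\ge\alpha_{p_t}$, and let $\Pi=p_{t+1}\cdots p_n$. As $\D$ is normalized, $N_1=1$, so $a_1=0$ and $t\ge2$. If $p\mid\Pi$, the highest free level of $p$ is among $f_{t+1},\dots,f_n$. Hence $E_p=[\alpha_p]$, and in particular $p\ne p_t$.

\medskip
\noindent{\bf Step 1}: {\it We may assume that $N_{j+1}=p_jN_j$ for $j\ge t$.} For $j>t$, lower $\tau(f_j)$ to $\tau(f_t)+(j-t)\varepsilon$, keeping $\tau\circ\sigma=\tau+1$. For small $\varepsilon>0$ the new $\tau$ is injective, orders $\F$ as before, and makes $f_t,\dots,f_n$ consecutive among all levels.

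It is still increasing in $a$. For this we need only check that $\tau(p,\alpha_p-1)<\tau(p,0)+1$ for $p\mid\Pi$. If $\tau(p,0)$ was not lowered, this is inherited from the old $\tau$. If it was, this holds because $\varepsilon$ is small.

The lowered levels with $a\ge0$ are the $\sigma^kf_j$ with $k\ge0$ and $j>t$, and they remain after $f_t$. So $N_1,\dots,N_t$ are unchanged, and the later $N_j$ have the stated form. The new $N_j$ divide the old ones, so \eqref{tree} still holds. We will not need the new $\tau$ to be a potential.

\medskip
\noindent{\bf Step 2}: {\it $\G=N_1[p_1]\oplus\cdots\oplus N_n[p_n]$ is a tile digit set.} Two different choices of summands have a difference $\delta$ satisfying \eqref{tree}, with $j$ the first index at which they differ. So the sum is direct, and $f_j$ is the leading level of $\delta$ at which $\tau$ is least. For $b^k\delta$, this level is $\sigma^kf_j$. In a family for $\G$ these levels are distinct. If $(p,a)$ is the one with least $\tau$, then exactly one member has $p$-adic valuation $a$, and the others have larger valuation. So Theorem \ref{main1}(ii) holds for $\G$.

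\medskip
\noindent{\bf Step 3}: {\it $\G$ is a modulo product-form.} We use the rearrangement $[p_t]\oplus p_t[\Pi]=[\Pi]\oplus\Pi[p_t]$, as in \cite{LLR2}. Note that $b\mid\Pi N_t$, since $p_1\cdots p_{t-1}\mid N_t$ and $a_t\ge\alpha_{p_t}$. By Step 1, $\G=\G_0\oplus b\,\G_1$, where
$$
\G_0=\bigoplus_{j<t}N_j[p_j]\oplus N_t[\Pi],\qquad \G_1=\frac{\Pi N_t}{b}\,[p_t].
$$
Let $\G'=\G_0+\G_1$. The sum $\sum_{k=1}^N(b^k\G_0+b^k\G_1)$ is part of the direct sum $\bigoplus_{k=0}^N(b^k\G_0\oplus b^{k+1}\G_1)$, so $\G'$ is a tile digit set. It is normalized, as it contains $[p_1]$. Its free levels are those of $\D$, with $f_t$ replaced by $\sigma^{-1}f_t$. By induction $\G'$ is a modulo product-form. Taking $l_1=1$ in Definition \ref{defmod}, we see that $\G$ is one too.

\medskip
\noindent{\bf Step 4}: {\it $\D$ is a modulo product-form.} By \eqref{tree}, two digits congruent modulo $p_{j-1}N_{j-1}$ are congruent modulo $N_j$, and two digits congruent modulo $p_nN_n$ are equal. Each class of $\D$ modulo $N_j$ splits into at most $p_j$ classes modulo $p_jN_j$. Since $\#\D=p_1\cdots p_n$, it splits into exactly $p_j$. So if $\D^{(0)}=\{0\}$ and $\D^{(j)}\subset\D$ represents the classes modulo $p_jN_j$, then
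$$
\D^{(j)}\equiv\D^{(j-1)}\oplus N_j[p_j]\pmod{p_jN_j},\qquad\D^{(n)}=\D .
$$
Apply Definition \ref{defmod} to the decomposition in Step 2, with all exponents $l$ equal to $0$. The zeros of the mask polynomials of the first $j$ factors are $p_jN_j$-th roots of unity. So the modulus prescribed after the $j$-th factor divides $p_jN_j$, and the required congruences hold.
\end{proof}

Every base not covered by Theorem \ref{modyes} can be written as $b=b_1b_2$ with $b_1,b_2$ coprime and composite. Let $q_i$ be the least prime factor of $b_i$, and let $m_i=b_i/q_i>1$. Put
$$
\A=b_2[m_1]+b_1[m_2],\quad \B=m_1[q_1]+\frac b{q_2}[q_2],\quad \B'=\frac b{q_1}[q_1]+m_2[q_2].
$$
These sets come from de Bruijn's construction of non-periodic factorizations \cite{dB}. We have $b_1[m_2]+(b/q_2)[q_2]=b_1[b_2]$, and $b_2[m_1]+m_1[q_1]$ is a complete residue set modulo $b_1$. Hence $\A\oplus\B\equiv\Z_b$, and likewise $\A\oplus\B'\equiv\Z_b$. So
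\begin{equation}\label{ex1}
\D=b\B\ \cup\ \big((\A\setminus\{0\})+b\B'\big)
\end{equation}
is a skew product-form, and hence a tile digit set (see \cite{LiR}, or Lemma \ref{skewlem}(i) below). It is normalized, as it contains $0,b_1,b_2$.

\begin{Lem}\label{indec}
If the set \eqref{ex1} is a direct sum $U\oplus V$ in $\Z_{b^2}$, then $U$ or $V$ is a singleton.
\end{Lem}

\begin{proof}
We first show that if $S\subset\B$ and $P_S(e(1/b))=0$, then $S$ is a union of cosets of the subgroup of order $q_2$ in $\Z_b$. Write $e(m_1/b)=\theta\eta$, where $\theta,\eta$ are roots of unity of orders $q_1,b_2$. Then
$$
0=\sum_{i\in[q_1]}\theta^i\eta^i\gamma_i,\qquad\gamma_i=\sum_{j\in J_i}e(j/q_2),
$$
where $J_i=\{j\in[q_2]: m_1i+jb/q_2\in S\}$. Since $\Phi_{q_1}$ is irreducible over ${\mathbb Q}(\eta)$, the numbers $\eta^i\gamma_i$ are all equal. If they are nonzero, then $\eta=\gamma_0/\gamma_1\in{\mathbb Q}(e(1/q_2))$. This forces $b_2=2q_2$ with $q_2$ odd, contrary to the choice of $q_2$. So each $\gamma_i$ is zero, and each $J_i$ is empty or $[q_2]$, as required. The same holds for $\B'$, with $q_1$ in place of $q_2$. In particular, $\B$ contains no coset of the subgroup of order $q_1$, and $\B'$ contains none of the subgroup of order $q_2$.

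Let $H_i$ be the subgroup of order $q_i$ in $\Z_{b^2}$. As $\Phi_{b^2}\mid P_\D$, we may assume that $\Phi_{b^2}\mid P_U$. Since $\Phi_{b^2}(x)=\Phi_b(x^b)$, this polynomial divides $P_{U^*}$ for every nonempty class $U^*$ of $U$ modulo $b$. For $v\in V$, the set $U^*+v$ lies in one class of $\D$ modulo $b$. By the first paragraph, $U^*$ is invariant under $H_2$ but not $H_1$ if this is the class of $0$, and under $H_1$ but not $H_2$ otherwise.

Choose $U^*$ and $v_0\in V$ with $0\in U^*+v_0$. Then $U^*+v$ lies in the class of $0$ for every $v\in V$, so $V$ lies in a single class modulo $b$. Therefore each class of $\D$ has the form $U^*\oplus V$, and it has $q_1q_2$ elements. The class of $0$ gives $\#V\mid q_1$, and any other class gives $\#V\mid q_2$. Thus $\#V=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
In view of Theorem \ref{modyes}, it suffices to show that the set \eqref{ex1} is not a modulo product-form. Suppose that it is. Among the sets congruent modulo $b^2$ to a translate of $\D$, choose a modulo product-form $\C$ of least order. This order is not $0$. We use the notation of Definition \ref{defmod}, with $\C=\D^{(h)}$.

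By \eqref{K} with $m=1$, we have $\Phi_{b^k}\mid K^{(h)}$ for some $k\ge1$. Here $k\neq1$, because
$$
|P_\C(e(1/b))|=q_1q_2\,|P_\A(e(1/b))|\ne0 .
$$
So $b^2\mid n_h$. Let $i$ be the last index with $\#\G_i>1$. Then $n_i=\cdots=n_h$, and $\C$ is congruent modulo $b^2$ to a translate of $\D^{(i-1)}\oplus b^{l_i}\G_i$. By Lemma \ref{indec}, $\D^{(i-1)}$ is a singleton, so $\G$ is a translate of $\G_i$. Also $l_i=0$, as $\D$ meets more than one class modulo $b$. Hence $\G$ is congruent modulo $b^2$ to a translate of $\D$. It has smaller order than $\C$, a contradiction.
\end{proof}

\begin{Example}
For $b=36$, the set
$$
36\{0,2,12,14,24,26\}\ \cup\ \big(\{4,8,9,13,17\}+36\{0,3,6,18,21,24\}\big)
$$
is a tile digit set, but it is not a modulo product-form of any order.
\end{Example}

\section{\bf Skew product-forms}

For an integer $\delta\ne0$, let ${\rm ord}_b(\delta)=\min_{p\mid b}\lfloor v_p(\delta)/\alpha_p\rfloor$ be the largest $j$ with $b^j\mid\delta$.

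\begin{Lem}\label{skewlem}
Let $\D$ be a skew product-form. Then

{\rm(i)} $\D$ is a tile digit set;

{\rm(ii)} each nonzero $\delta\in\D-\D$ has a free leading level $(p,a)$ with $\lfloor a/\alpha_p\rfloor={\rm ord}_b(\delta)$.
\end{Lem}

\begin{proof}
(i) Take a family with all $k_j\geq 0$, and let $n$ be the least value of ${\rm ord}_b$ on its members. If $b^{k_j}\delta_j$ attains this value, then $b^{k_j-n}\delta_j \bmod b$ is a nonzero element of some $\E_{n-k_j}(d)$. The other members are divisible by $b^{n+1}$. All the sets in \eqref{skew} contain $0$ and their sum is direct. So the sum of the family is not divisible by $b^{n+1}$, and Theorem \ref{known}(a) applies.

(ii) Let $\delta=d'-d$ and $j={\rm ord}_b(\delta)$. Apply Theorem \ref{fact} to \eqref{skew}, with the difference $b^{-j}\delta$ in $\E_j(d)$ and zero in the other factors. We find a prime $p$ such that $a'=v_p(b^{-j}\delta)<\alpha_p$ and $\E_j(d)$ owns $(p,a')$. By varying one factor of \eqref{skew} at a time, we see that $\E_j(d'')$ owns $(p,a')$ for every $d''\in\D$, and that each $\#\E_i(d'')$ is independent of $d''$. In particular, all classes of $\D$ modulo $b^{j+1}$ have the same size $c$.

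Let $a=j\alpha_p+a'=v_p(\delta)$, and let $\zeta$ be a root of unity of order $p^{a+1}$. The class of $d''$ modulo $b^j$ contributes $c\,\zeta^{d''}P_{\E_j(d'')}(\zeta^{b^j})=0$ to $P_\D(\zeta)$. Hence $(p,a)$ is free.
\end{proof}

\begin{theorem}\label{skewyes}
Let $\D$ be a tile digit set whose graph has no cycle of negative weight. Then $u\D$ is a skew product-form for some $u$ dividing a power of $b$.
\end{theorem}

\begin{proof}
Let $\tau$ be an integer-valued potential. It is nondecreasing in $a$ and satisfies $\tau\circ\sigma=\tau+1$, so $\tau(p,a)=\lfloor(a+c_p)/\alpha_p\rfloor$ for some integers $c_p$. After adding an integer to $\tau$, we may assume that all $c_p\ge0$. Let $u=\prod p^{c_p}$. Then \eqref{minmin} reads
$$
{\rm ord}_b(ud-ud')=\min\{\tau(f):\ f\in\F,\ x_f(d)\ne x_f(d')\}.
$$
So for the set $u\D$, the elements of $\E_j(ud)$ correspond bijectively to the values of the coordinates $x_f$ with $\tau(f)=j$. The cardinalities of the sets in \eqref{skew} therefore have product $b$, and it remains to show that their sum is direct.

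Two distinct elements of $\E_j(ud_j)$ can be represented by digits whose coordinates differ only at levels $f$ with $\tau(f)=j$. Hence, if the sum is not direct, there is a relation
$$
\sum_{j\in J}u\,b^{-j}\delta_j\equiv0\pmod b,\qquad J\neq\emptyset,
$$
where $0\ne\delta_j\in\D-\D$ and every free leading level $f$ of $\delta_j$ has $\tau(f)=j$. Let $j,p$ be a witness for the family $(b^{-j}\delta_j)_{j\in J}$. The left side then has $p$-adic valuation $v_p(ub^{-j}\delta_j)$. This is less than $\alpha_p$, since $\tau(p,v_p(\delta_j))=j$. We have a contradiction.
\end{proof}

We turn to the bases not listed in Theorem \ref{main3}. Each of them can be written as $b=b_1b_2b_3$ with pairwise coprime factors, where $b_1,b_2$ are composite and $b_3>1$. The smallest is $180$. For $i=1,2$, let $q_i$ be a prime factor of $b_i$ and let $m_i=b_i/q_i>1$. For $i=1,2,3$, let $c_i=(b/b_i)^2$. Define
$$
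\begin{array}{lll}
X=c_1m_1[q_1],\quad & Y=c_2m_2[q_2], & Z=c_3[b_3],\\[1mm]
X'=b_3^2m_1[q_1],\quad & Y'=b_1^2b_3^{-1}m_2[q_2],\quad & Z'=b_2^2[b_3],
\end{array}
$$
and
$$
\A=c_1[m_1]+c_2[m_2],\qquad \B=X'+Y+Z,\qquad \B'=X+Y'+Z' .
$$
These sums are direct. For $\B$, reduce modulo $b_3$ and then modulo $b_1$. For $\B'$, reduce modulo $b_2$ (where $b_3$ is invertible) and then modulo $b_3$. The elements of $\A$ are distinct modulo $m_1m_2$. Hence
\begin{equation}\label{ex2}
\D=b^3\B\ \cup\ \big((\A\setminus\{0\})+b^3\B'\big)
\end{equation}
is a set of $b$ integers.

\begin{Lem}\label{ex2tile}
The set \eqref{ex2} is a tile digit set. Its free levels are

{\rm(a)} $(p,a)$ with $p\mid m_i$ and $0\le a<v_p(m_i)$, for $i=1,2$;

{\rm(b)} $(q_i,4\alpha_{q_i}-1)$, for $i=1,2$;

{\rm(c)} $(p,a)$ with $p\mid b_3$ and $3\alpha_p\le a<4\alpha_p$.
\end{Lem}

\begin{proof}
Say that a finite set $S$ of rationals {\it vanishes} at $\xi$ if $\sum_{y\in S}e(y\xi)=0$. A progression $g[n]$ vanishes at $\xi$ if and only if $ng\xi\in\Z$ and $g\xi\notin\Z$. From \eqref{ex2} we have two rules:

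\smallskip
(I) if $\A$ vanishes at $\xi$ and $b^2\xi\in\Z$, then $\D$ vanishes at $\xi$;

(II) if $\B$ and $\B'$ vanish at $\xi$, then $\D$ vanishes at $b^{-3}\xi$.
\smallskip

\noindent Fix an integer $m\ne0$. By Theorem \ref{known}(b), it suffices to find $\xi=b^km$, $k\in\Z$, to which one of the rules applies.

Let $H_i$ be the least integer such that $b_i^{H_i}\xi$ has denominator prime to $b_i$. Changing $k$ adds the same integer to $H_1,H_2,H_3$. For $i=1,2$, call $i$ {\it low} if $m_ib_i^{H_i-1}\xi$ also has denominator prime to $b_i$. This does not depend on $k$. When all $H_i\le2$, we have $b^2\xi\in\Z$, and the following hold:

\begin{itemize}
\item $\A$ vanishes if $H_i=1$ for a low $i$;
\item $X$ vanishes if $H_1=1$ and $1$ is not low, and so does $X'$ if also $H_2\le0$;
\item $Y$ vanishes if $H_2=1$ and $2$ is not low, and so does $Y'$ if also $H_3\le-1$;
\item $Z$ vanishes if $H_3=1$, and so does $Z'$ if also $H_1\le0$.
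\end{itemize}

\noindent{\bf Case 1}: $H_1<H_3$ and $H_2\le H_3+1$. Choose $k$ so that $H_3=1$. Then $Z$ and $Z'$ vanish.

\noindent{\bf Case 2}: $H_2\ge H_3+2$ and $H_1\le H_2$. Make $H_2=1$. Then either $\A$ vanishes, or both $Y$ and $Y'$ do.

\noindent{\bf Case 3}: $H_2<H_1$ and $H_3\le H_1$. Make $H_1=1$. Then either $\A$ vanishes, or both $X$ and $X'$ do.

\noindent{\bf Case 4}: none of the above, so that $H_3\le H_1\le H_2\le H_3+1$. If some $i$ is low, make $H_i=1$, and $\A$ vanishes. Otherwise make $H_1=1$. Then $X$ vanishes, and hence so does $\B'$. Moreover $H_2=1$ or $H_3=1$, so $Y$ or $Z$ vanishes, and hence so does $\B$.

\smallskip
Thus $\D$ is a tile digit set. For each listed level $(p,a)$, the set $\D$ vanishes at $p^{-a-1}$. This follows from (I) for the levels (a), and from (II) with $\xi=b^3p^{-a-1}$ for the levels (b) and (c). The list has $\alpha_p$ levels for each $p$, so it is complete by Theorem \ref{known}(d).
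\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $u\D$ is a skew product-form, then $\D$ is a tile digit set by Lemma \ref{skewlem}(i). For the listed bases, the converse follows from Proposition \ref{cycles}(b) and Theorem \ref{skewyes}.

For any other base, let $\D$ be the set \eqref{ex2}, and suppose that $u\D$ is a skew product-form. Put $\tau(p,a)=\lfloor(a+v_p(u))/\alpha_p\rfloor$. The free levels of $u\D$ are the $(p,a+v_p(u))$ with $(p,a)$ free for $\D$. So by Lemma \ref{skewlem}(ii), for every nonzero $\delta\in\D-\D$, {\it the minimum of $\tau$ over the leading levels of $\delta$ is attained at a free level}. For $i=1,2$, let
$$
t_i=\min_{p\mid m_i}\tau(p,0),\qquad t_i'=\tau(q_i,\alpha_{q_i}-1),\qquad\text{and let}\quad t_3=\min_{p\mid b_3}\tau(p,0).
$$
We apply the italicized statement to the following differences, reading off their free leading levels from Lemma \ref{ex2tile}.

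\smallskip
(1) Let $\delta=c_i$ with $i=1,2$. Its free leading levels are the $(p,0)$ with $p\mid m_i$, and $(q_i,0)$ is a leading level. Hence $t_i\le\tau(q_i,0)\le t_i'$.

\smallskip
(2) Let $\delta=b^3(b_2^2+jc_1m_1)\in b^3(Z'+X)$. Here $j=0$ if $q_1\mid m_1$; otherwise $j\in[q_1]$ is chosen so that $q_1$ divides the bracket. The free leading levels are the $(p,3\alpha_p)$ with $p\mid b_3$, and the $(p,3\alpha_p)$ with $p\mid m_1$ are leading levels. Hence $t_3\le t_1$.

\smallskip
(3) Let $\delta=b^3(b_3^2m_1+jc_2m_2)\in b^3(X'+Y)$. Here $j=0$ if $q_2\mid m_2$; otherwise $j\in[q_2]$ is chosen so that $q_2$ divides the bracket. The only free leading level is $(q_1,4\alpha_{q_1}-1)$, and the $(p,3\alpha_p)$ with $p\mid m_2$ are leading levels. Hence $t_1'\le t_2$.

\smallskip
(4) Let $\delta=b^3b_1^2b_3^{-1}m_2\in b^3Y'$. The only free leading level is $(q_2,4\alpha_{q_2}-1)$, and the $(p,2\alpha_p)$ with $p\mid b_3$ are leading levels. Hence $t_2'+3\le t_3+2$.

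\smallskip
\noindent Together these give
$$
t_3\le t_1\le t_1'\le t_2\le t_2'\le t_3-1,
$$
which is absurd.
\end{proof}

\section{\bf Some remarks}

Proposition \ref{witness} gives a finite test for tile digit sets. Suppose that each $E_p$ is a complete residue set modulo $\alpha_p$, and that some family has no witness. For each $p\mid b$, at most one of the members of least $p$-adic valuation has $v_p(\delta_j)\in E_p$. So we can pick one of them with $v_p(\delta_j)\notin E_p$. The members picked form a family with no witness, and their exponents $k_j$ differ by at most $\log_2{\rm diam}(\D)$. Thus it is enough to examine such families, which have at most as many members as $b$ has distinct prime factors. For $b=p^\alpha q^\beta$, pairs suffice.

For the bases in Theorem \ref{main3}, all tile digit sets are assembled from factorizations of the single group $\Z_b$. When $b=p^\alpha q^\beta$, these factorizations are themselves known recursively \cite{S,CM}. For the other bases, the set \eqref{ex2} shows that the passage to an iterate in \cite{LiR,AH} cannot be replaced by a dilation and additional stages.

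Theorem \ref{main1}(iii) applies to all bases, but it is less explicit than the other two forms, because the permitted shifts are specified by a divisibility condition. It would be interesting to have a parametrization of the tile digit sets for $b=p^2q^2r$, the first case outside Theorem \ref{main3}. Finally, our arguments are one-dimensional: Lemma \ref{slide} depends on the group being cyclic.

\end{document}
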